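\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Se}{\mathsf{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
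\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Step}[1]{\smallskip\noindent\emph{Step #1:}}

\begin{document}

\title{Calabi--Yau subcategories on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kuznetsov's conjecture on Calabi--Yau subcategories of maximal dimension for surfaces: if the derived category of a smooth projective surface has a 2-Calabi--Yau admissible subcategory, then the minimal model has trivial canonical bundle, and the subcategory is equivalent to its derived category. We also prove the conjecture for complex varieties of maximal Albanese dimension. In general, it fails from dimension three on.
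\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
A triangulated category is \emph{$d$-Calabi--Yau} if the shift $[d]$ is a Serre functor for it. Many such categories are found as admissible subcategories of $\Db(X)$ for a smooth projective variety $X$, and often they are not derived categories of varieties themselves. The best known example is the K3 category of a cubic fourfold; see \cite{Kuz19} for many more, and for the bound $d\leq\dim X$.

The bound is attained if $X$ is a blow-up of a variety with trivial canonical bundle. In his work on rationality problems, Kuznetsov proposed that nothing else can happen; see \cite{Kuz16} and also \cite[Conj.~4.11]{Lin}.

\begin{conjecture}[Kuznetsov]
Let $X$ be a smooth projective variety of dimension $n$, and let $0\neq\TT\subset\Db(X)$ be an admissible $n$-Calabi--Yau subcategory. Then $X$ is a blow-up of a smooth projective variety $Y$ with $\omega_Y\cong\OO_Y$, and $\TT\cong\Db(Y)$.
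\end{conjecture}

For curves, this follows from \cite{Okawa}. In dimension four, there are counterexamples \cite[\S 5]{Abuaf}. The case of surfaces has a special role, because surfaces are the largest centres that can be blown up in a fourfold. Lin \cite{Lin} studied the conjecture and expected it to hold in this case. In this article, we show that it does, in any characteristic; see Corollary~\ref{cor:surfaces}.

\begin{theoremalpha} \label{thm:A}
Let $X$ be a smooth projective surface and $0\neq\TT\subset\Db(X)$ an admissible 2-Calabi--Yau subcategory. Then $X$ is obtained by successively blowing up points on a smooth projective surface $Y$ with $\omega_Y\cong\OO_Y$, and $\TT\cong\Db(Y)$.
\end{theoremalpha}

So a properly noncommutative K3 category never occurs on a surface. Theorem~\ref{thm:surfaces} is a variant for fractional Calabi--Yau subcategories containing a skyscraper sheaf, which brings in Enriques and bielliptic surfaces.

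Some cases were known. Pirozhkov proved that $\Db(X)$ has no proper admissible subcategories if $X$ is a surface with nef and effective canonical class \cite{Pir25}; this covers minimal surfaces. His classification of admissible subcategories supported on a $(-1)$-curve \cite{Pir20} covers K3 and abelian surfaces blown up in distinct points. Lin \cite{Lin} treated point blow-ups of Calabi--Yau varieties, assuming that $\TT$ contains the pullbacks of the skyscraper sheaves of the centres. Once infinitely near points are allowed, $\TT$ need not be a line bundle twist of the pullback of $\Db(Y)$; see Example~\ref{ex:twist}. Subcategories supported on such exceptional loci are the subject of \cite{Krishna}. We do not need to know their structure, because we work inside $\TT$.

We use three properties of an admissible subcategory $\TT\subset\Db(X)$, all set up in Section~\ref{sec:properties}. Let $f\colon X\to Y$ be a birational morphism.
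\begin{itemize}
\item $\TT$ is \emph{large} if it contains the skyscraper sheaf of some point.
\item $\TT$ is \emph{linear over $Y$} if it is closed under tensoring with $f^*\Db(Y)$.
\item $\TT$ is \emph{crepant over $Y$} if it is linear over $Y$, and some power of its Serre functor acts on objects like the same power of $-\otimes f^*\omega_Y[n]$.
\end{itemize}
The main new tool is the following contraction criterion, which holds in all dimensions; it is Theorem~\ref{thm:crepant}.

\begin{theoremalpha} \label{thm:B}
Let $f\colon X\to Y$ be a birational morphism of smooth projective varieties. If $\TT\subset\Db(X)$ is large, indecomposable and crepant over $Y$, then there is an object $L\in\TT$ such that $L\otimes f^*(-)\colon\Db(Y)\to\TT$ is an equivalence.
\end{theoremalpha}

For the proof, we take an indecomposable object of $\TT$ which is generically a line bundle. Crepancy makes its endomorphism algebra over $Y$ a Frobenius algebra, and indecomposability forces this algebra to be separable. It is then a derived Azumaya algebra in the sense of To\"en \cite{Toen}, with trivial Brauer class. To deduce Theorem~\ref{thm:A}, we show that $\TT$ is linear over the minimal model. Here we adapt the methods of Kawatani--Okawa \cite{KO} and Pirozhkov \cite{Pir25}.

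The criterion also applies in higher dimension; see Theorem~\ref{thm:higher}.

\begin{theoremalpha}
In characteristic zero, Kuznetsov's conjecture holds for all varieties of maximal Albanese dimension.
\end{theoremalpha}

Finally, we record in Example~\ref{ex:quintic} that the categorical resolution \cite{Kuz08} of a nodal quintic gives counterexamples for every $n\geq3$. Altogether, over the complex numbers the conjecture is true precisely for $n\leq2$.

\subsubsection*{Conventions}
The ground field $\kk$ is algebraically closed, of any characteristic unless stated otherwise. The letters $X$ and $Y$ denote smooth, connected, projective varieties, and $n=\dim X\geq1$. The centre of a blow-up may be any closed subscheme, so that blow-ups are the same as birational morphisms. We write $\Db(X)$ for the bounded derived category of coherent sheaves, $\cH^i(E)$ for cohomology sheaves and $\OO_x$ for the skyscraper sheaf of a closed point. Functors between derived categories are derived.

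Subcategories are strictly full and triangulated, and $\TT^\perp$ consists of all $B$ with $\Hom(\TT,B)=0$. A non-zero category is \emph{indecomposable} if it is not the direct sum of two non-zero, mutually orthogonal subcategories. The Calabi--Yau condition is an isomorphism of $\kk$-linear functors; we do not ask that it lifts to an enhancement.

\section{Properties of subcategories: large, linear, crepant}
\label{sec:properties}

\noindent
In this section, $\TT\subset\Db(X)$ is an admissible subcategory, and $\lambda,\rho\colon\Db(X)\to\TT$ are the left and right adjoints of the inclusion. Then $\TT^\perp$ is admissible too, and $\TT$ is its left orthogonal. Both have classical generators, because $\Db(X)$ has one \cite{BVdB}. For any $E\in\Db(X)$, the cone of the counit $\rho E\to E$ lies in $\TT^\perp$.

For $F\in\TT$, Serre duality gives $\Hom(\lambda E,F)^*\cong\Hom(F,\rho(E\otimes\omega_X)[n])$. Hence $\TT$ has a Serre functor $\Se_\TT$, and there is a natural isomorphism
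\begin{equation} \label{eq:serre}
  \Se_\TT(\lambda E)\cong\rho(E\otimes\omega_X)[n] .
\end{equation}

\subsection{Large subcategories}
Let $Z(\TT)\subset X$ be the union of the supports of all objects of $\TT^\perp$. It is the support of a classical generator, hence closed. We have
\[ \OO_x\in\TT \iff x\notin Z(\TT) , \]
and every counit $\rho E\to E$ is an isomorphism outside of $Z(\TT)$.

\begin{definition}
$\TT$ is \emph{large} if $Z(\TT)\neq X$. An object $G\in\Db(X)$ is \emph{linelike} if it is indecomposable, and its generic stalk is $\kk(X)$, placed in degree $0$.
\end{definition}

\begin{lemma} \label{lem:linelike}
A large subcategory contains a linelike object. An endomorphism of a linelike object is invertible if it is non-zero at the generic point.
\end{lemma}

\begin{proof}
If $\TT$ is large, then $\rho\OO_X$ has generic stalk $\kk(X)$. As $\Db(X)$ is a Krull--Schmidt category, one of the indecomposable summands of $\rho\OO_X$ is linelike. For linelike $G$, the algebra $\End(G)$ is local and finite-dimensional. So an endomorphism which is not invertible is nilpotent, and then acts by zero on $\kk(X)$.
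\end{proof}

\begin{lemma} \label{lem:section}
Let $\TT$ be large and $G\in\TT$ linelike with $\Se_\TT^mG\cong G[mn]$ for some $m\geq1$. Then $\omega_X^m$ has a section without zeros outside of $Z(\TT)$.
\end{lemma}

\begin{proof}
For each $F\in\TT$, the counit $\Se_\TT F\to F\otimes\omega_X[n]$ is an isomorphism outside of $Z(\TT)$. Composing $m$ such maps gives $G\cong\Se_\TT^mG[-mn]\to G\otimes\omega_X^m$ with the same property. The double dual $M$ of the sheaf $\cH^0(G)$ is a line bundle, and the induced map $M\to M\otimes\omega_X^m$ is the required section.
\end{proof}

\subsection{Linear and crepant subcategories}
Given a morphism $f\colon X\to Y$, we put $\cHom_Y(E,E')\coloneqq f_*(E^\vee\otimes E')\in\Db(Y)$.

\begin{definition}
$\TT$ is \emph{linear over $Y$} if $F\otimes f^*W\in\TT$ for all $F\in\TT$ and $W\in\Db(Y)$. If $f$ is birational, then $\TT$ is \emph{crepant over $Y$} if it is linear over $Y$ and there is $m\geq1$ with
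\[ \Se_\TT^mF\cong F\otimes f^*\omega_Y^m[mn] \qquad\text{for all } F\in\TT . \]
\end{definition}

No naturality is required of these isomorphisms. Linearity can be tested on line bundles $W$, since these generate $\Db(Y)$. By adjunction, it is equivalent to
\begin{equation} \label{eq:linear}
  \cHom_Y(F,B)=0 \qquad\text{for all } F\in\TT \text{ and } B\in\TT^\perp .
\end{equation}

\begin{lemma} \label{lem:finite-linear}
If $f(Z(\TT))$ is finite, then $\TT$ is linear over $Y$.
\end{lemma}

\begin{proof}
A line bundle $W$ on $Y$ is trivial on an open neighbourhood of this finite set. Thus $B\otimes f^*W^{-1}\cong B$ for all $B\in\TT^\perp$, and so $\TT\otimes f^*W\subset\TT$.
\end{proof}

The next lemma turns an abstract isomorphism into a specific one. We will use it for $N=f^*\omega_Y$.

\begin{lemma} \label{lem:cone}
Let $\TT$ be large and $N$ a line bundle with $\TT\otimes N=\TT$. Let $G\in\TT$ be linelike with $\Se_\TT^mG\cong G\otimes N^m[mn]$ for some $m\geq1$, and let $j$ be a non-zero section of $M\coloneqq\omega_X\otimes N^{-1}$. Then
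\begin{enumerate}
\item the cone of $j\colon G\to G\otimes M$ lies in $\TT^\perp$, and
\item $\Se_\TT G\cong G\otimes N[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\sigma F\coloneqq\rho(F\otimes M)\cong\Se_\TT(F\otimes N^{-1})[-n]$ is an autoequivalence of $\TT$. Serre functors commute with autoequivalences, so $\sigma^mG\cong G$. For each $F\in\TT$, multiplication by $j$ factors through the counit as
\[ F\xrightarrow{\;J_F\;}\sigma F\longrightarrow F\otimes M . \]
At the generic point, $j$ and the counit are isomorphisms, hence so is $J_F$. By Lemma~\ref{lem:linelike}, the composition $G\to\sigma G\to\cdots\to\sigma^mG\cong G$ of such maps is invertible. Therefore $J_G$ is a split monomorphism. Its target is indecomposable, so $J_G$ is an isomorphism. Both claims follow.
\end{proof}

\subsection{Calabi--Yau subcategories are large}
The following result is obtained in \cite[Lem.~5.3]{Pir20} and \cite{Lin} from Hochschild homology. We give a proof which needs no enhancement. The induction in it is borrowed from Orlov's treatment of ample sequences \cite{Orl97}.

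\begin{proposition} \label{prop:CY-large}
Let $\TT\neq0$ be $n$-Calabi--Yau. Then $Z(\TT)$ is contained in the zero locus of a non-zero section of $\omega_X$. In particular, $\TT$ is large and indecomposable.
\end{proposition}

\begin{proof}
The isomorphisms $\Se_\TT\cong[n]$ and \eqref{eq:serre} yield a natural transformation
\[ u_E\colon\quad E\to\lambda E\cong\rho(E\otimes\omega_X)\to E\otimes\omega_X \]
of functors on $\Db(X)$. For $F\in\TT$, it induces a bijection from $\Hom(F,F)$ to $\Hom(F,F\otimes\omega_X)$. Thus $u\neq0$.

We claim that $u$ is non-zero on a shift of some line bundle. Assume the contrary. Every coherent sheaf is a quotient of a sum of line bundles, so $u$ vanishes on all shifts of sheaves. Let $E$ have cohomology in degrees $[a,b]$ with $a<b$; we show $u_E=0$ by induction on $b-a$. Fix an ample line bundle $\OO(1)$. For $r\gg0$, the sheaf $\cH^b(E)(r)$ is globally generated, and
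\[ \Hom(\OO(-r)[-i],E)=H^0(\cH^i(E)(r)) \qquad\text{for all } i . \]
So there is a triangle $P[-b]\to E\to E'$, where $P$ is a sum of copies of $\OO(-r)$ surjecting onto $\cH^b(E)$. Now $E'$ has cohomology in degrees $[a,b-1]$, hence $u_{E'}=0$, and $u_E$ factors through $P\otimes\omega_X[-b]$. However,
\[ \Hom(E,P\otimes\omega_X[-b])\cong\Hom(P[-b-n],E)^*=0 \]
because $\cH^{b+n}(E)=0$. We get $u=0$, a contradiction.

Thus $u_{M[d]}$ is multiplication by some $0\neq s\in H^0(\omega_X)$, for a line bundle $M$ and an integer $d$. If $s(x)\neq0$, then naturality for a surjection $M\to\OO_x$ shows that $u_{\OO_x[d]}$ is an isomorphism. It factors through an object of $\TT$, and $\TT$ is closed under direct summands. Hence $\OO_x\in\TT$.

Finally, if $\TT=\TT_1\oplus\TT_2$ with non-zero summands, then both are admissible and $n$-Calabi--Yau. So both contain $\OO_x$ for general $x$, which is absurd.
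\end{proof}

\section{A contraction criterion for crepant subcategories}
\label{sec:crepant}

\noindent
In this section, $f\colon X\to Y$ is a birational morphism. We write $\omega_f\coloneqq\omega_X\otimes f^*\omega_Y^{-1}$, and $0\neq j\in H^0(\omega_f)$ for the Jacobian determinant of $f$.

\begin{theorem} \label{thm:crepant}
Let $\TT\subset\Db(X)$ be an admissible subcategory which is large, indecomposable and crepant over $Y$. Then there is $L\in\TT$ such that
\[ \Db(Y)\to\TT,\qquad W\mapsto L\otimes f^*W \]
is an equivalence.
\end{theorem}

The proof rests on two statements about algebras. The first is a graded form of the classical separability criterion for Frobenius algebras; compare \cite{Higman}. We denote degrees by $|\cdot|$.

\begin{lemma} \label{lem:frobenius}
Let $\Lambda$ be a finite-dimensional $\IZ$-graded $\kk$-algebra, and $\tau\colon\Lambda\to\kk$ a linear map of degree $0$ such that the form $(x,y)\mapsto\tau(xy)$ is non-degenerate. Choose homogeneous bases $(a_i)$ and $(b_i)$ with $\tau(b_ia_l)=\delta_{il}$, and put
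\[ z\coloneqq\sum_i a_ib_i , \qquad p(x)\coloneqq\sum_i(-1)^{|x||b_i|}a_ixb_i \quad\text{for homogeneous } x . \]
If $z$ is invertible, then
\begin{enumerate}
\item $\Lambda$ is a product of algebras $\End(V)$, for graded vector spaces $V$;
\item the linear map $p$ sends $\Lambda$ into its centre, and is bijective on the centre.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $w\in\Lambda$, we have
\begin{equation} \label{eq:casimir}
  \sum_i wa_i\otimes b_i=\sum_i a_i\otimes b_iw .
\end{equation}
Indeed, the bijection $\Lambda\otimes\Lambda\to\End_\kk(\Lambda)$, $a\otimes b\mapsto(x\mapsto a\,\tau(bx))$ sends both sides to left multiplication by $w$. Hence $z$ is central, and $\sum_i z^{-1}a_i\otimes b_i$ is a separability idempotent. In particular, $\Lambda$ is semisimple as an ungraded algebra.

Let $c$ be homogeneous with $c\Lambda=\Lambda c$ and $|c|\neq0$. Then $c$ is nilpotent and generates a nilpotent ideal, so $c=0$. It follows that the centre lies in degree $0$, and that the simple factors of $\Lambda$ are graded. A grading of a matrix algebra is a cocharacter of $\mathrm{PGL}(V)$, and this lifts to $\mathrm{GL}(V)$. We obtain (1).

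For homogeneous $w$ and $x$, apply $a\otimes b\mapsto(-1)^{|x||b|}axb$ to \eqref{eq:casimir}. This gives $w\,p(x)=(-1)^{|x||w|}p(x)\,w$. So $p(x)$ is central if $|x|=0$, and it vanishes otherwise by the previous paragraph. On the centre, $p$ is multiplication by $z$.
\end{proof}

We recall the notion from \cite{Toen} that we need; see also \cite{AG}. A sheaf $\cA$ of dg $\OO_Y$-algebras is a \emph{derived Azumaya algebra} if it is a perfect complex with support $Y$, and the action map $\cA\otimes\cA^{\mathrm{op}}\to\cHom(\cA,\cA)$ is a quasi-isomorphism. To\"en attaches to $\cA$ a class in
\[ H^1_\et(Y,\IZ)\times H^2_\et(Y,\Gm) , \]
compatibly with pullbacks, and proves that this class determines $\cA$ up to Morita equivalence. In particular, if the class vanishes, then the category of perfect $\cA$-modules is equivalent to $\Db(Y)$, compatibly with tensoring by objects of $\Db(Y)$.

For any $G\in\Db(X)$, composition makes $\cHom_Y(G,G)$ a sheaf of dg $\OO_Y$-algebras. It is a perfect complex because $Y$ is smooth.

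\begin{proposition} \label{prop:azumaya}
Let $G\in\Db(X)$ be linelike, and assume that
\[ j\colon\cHom_Y(G,G)\to\cHom_Y(G,G\otimes\omega_f) \]
is an isomorphism. Then $\cA\coloneqq\cHom_Y(G,G)$ is a derived Azumaya algebra whose class vanishes.
\end{proposition}

\begin{proof}
Write $\mu\colon\cA\otimes\cA\to\cA$ for the multiplication. Note that the generic stalk of $\cA$ is $\kk(Y)$.

\Step{1} $\cA$ is a Frobenius algebra in $\Db(Y)$.

\noindent
Composing the trace $G^\vee\otimes G\to\OO_X$, the section $j$ and the trace map of Grothendieck duality, we get
\[ \tau\colon\quad\cA\to f_*\OO_X\to f_*\omega_f\to\OO_Y . \]
The trace form identifies $G^\vee\otimes G$ with its dual. Since $f^!\OO_Y=\omega_f$, Grothendieck duality then identifies $\cA^\vee$ with $f_*(G^\vee\otimes G\otimes\omega_f)$. Under this identification, the morphism $\cA\to\cA^\vee$ adjoint to $\tau\mu$ is multiplication by $j$. It is an isomorphism by assumption.

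So we can regard the coevaluation $\OO_Y\to\cA\otimes\cA^\vee$ as a morphism $e\colon\OO_Y\to\cA\otimes\cA$. Define $z\coloneqq\mu e\in H^0(Y,\cA)$ and
\[ p\colon\quad\cA\xrightarrow{\;e\otimes1\;}\cA\otimes\cA\otimes\cA\xrightarrow{\;(2\,3)\;}\cA\otimes\cA\otimes\cA\longrightarrow\cA , \]
where the second map swaps the last two factors, and the third one multiplies.

\Step{2} $z$ is invertible.

\noindent
At the generic point of $Y$, we have $\tau(1)\neq0$ and $z=\tau(1)^{-1}$. Since $H^0(Y,\cA)=\End(G)$ as algebras, the claim follows from Lemma~\ref{lem:linelike}.

\Step{3} Every fibre of $\cA$ is a graded matrix algebra.

\noindent
Let $y\in Y$ be a closed point. Taking cohomology of the derived fibre at $y$ is a symmetric monoidal functor from $\Db(Y)$ to graded vector spaces. It turns $\cA,\tau,z,p$ into data $\Lambda_y,\tau_y,z_y,p_y$ as in Lemma~\ref{lem:frobenius}, and $z_y$ is invertible by Step~2. Hence $\Lambda_y$ is a product of $r_y\geq0$ graded matrix algebras. Moreover, every positive power of $p_y$ has as its image the centre $\kk^{r_y}$, which sits in degree $0$.

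The endomorphisms of $\cA$ in $\Db(Y)$ form a finite-dimensional algebra. By Fitting's lemma, there is a $p$-invariant decomposition $\cA=\cA'\oplus\cA''$ in $\Db(Y)$, with $p$ invertible on $\cA'$ and nilpotent on $\cA''$. So the derived fibre of $\cA'$ at any $y$ is $\kk^{r_y}$, in degree $0$. Therefore $\cA'$ is a vector bundle. Its rank is one, because at the generic point $p$ is multiplication by $z$ on $\kk(Y)$. Thus $r_y=1$ for all $y$.

\Step{4} Conclusion.

\noindent
By Step~3, the support of $\cA$ is $Y$, and the action map $\cA\otimes\cA^{\mathrm{op}}\to\cHom(\cA,\cA)$ is an isomorphism on all fibres. Hence $\cA$ is a derived Azumaya algebra. As $Y$ is smooth, $H^1_\et(Y,\IZ)=0$, and $H^2_\et(Y,\Gm)$ injects into the Brauer group of $\kk(Y)$ by \cite[Cor.~1.8]{Groth}. So the class of $\cA$ vanishes, since $\cA$ is generically trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crepant}]
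Choose a linelike object $G\in\TT$. By Lemma~\ref{lem:cone} with $N=f^*\omega_Y$, the cone of $j\colon G\to G\otimes\omega_f$ lies in $\TT^\perp$. In view of \eqref{eq:linear}, Proposition~\ref{prop:azumaya} applies to $\cA=\cHom_Y(G,G)$.

Let $\TT_G\subset\TT$ be the thick subcategory generated by the objects $G\otimes f^*W$, for line bundles $W$ on $Y$. The functor $\cHom_Y(G,-)$ sends these to the modules $\cA\otimes W$, which generate the category of perfect $\cA$-modules, and it is bijective on morphisms of all degrees between them. Hence it identifies $\TT_G$ with that category, compatibly with tensoring by objects of $\Db(Y)$. Because the class of $\cA$ vanishes, we get an equivalence $\Db(Y)\to\TT_G$ with the same compatibility. It has the form $L\otimes f^*(-)$, where $L$ is the image of $\OO_Y$.

It remains to see that $\TT_G=\TT$. The functor $L\otimes f^*(-)$ has both adjoints, so $\TT_G$ is admissible in $\TT$. By Lemma~\ref{lem:cone}(2), we have
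\[ \Se_\TT(G\otimes f^*W)\cong G\otimes f^*(W\otimes\omega_Y)[n] \]
for all line bundles $W$, and hence $\Se_\TT(\TT_G)=\TT_G$. Therefore the left and right orthogonals of $\TT_G$ in $\TT$ agree, i.e.\ $\TT_G$ is a direct summand of $\TT$. Now use that $\TT$ is indecomposable.
\end{proof}

\begin{remark}
Smoothness of $Y$ is what makes $\cA$ dualisable, so that $e$ and $z$ exist. Over a singular base the statement is false, as the minimal resolution of a surface with an ADE singularity shows.
\end{remark}

\section{Classification of Calabi--Yau subcategories on surfaces}
\label{sec:surfaces}

\noindent
From now until the end of this section, $X$ is a surface.

\begin{theorem} \label{thm:surfaces}
Let $\TT\subset\Db(X)$ be a large, indecomposable admissible subcategory. Assume that there is $m\geq1$ with $\Se_\TT^mF\cong F[2m]$ for all $F\in\TT$. Then there are a composition of point blow-ups $f\colon X\to Y$ with $\omega_Y^m\cong\OO_Y$, and an object $L\in\TT$, such that $L\otimes f^*(-)\colon\Db(Y)\to\TT$ is an equivalence.
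\end{theorem}

\begin{corollary} \label{cor:surfaces}
Let $0\neq\TT\subset\Db(X)$ be admissible and 2-Calabi--Yau. Then the minimal model $Y$ of $X$ has trivial canonical bundle, and $\TT\cong\Db(Y)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:CY-large}, the theorem applies with $m=1$.
\end{proof}

\begin{corollary}
Let $S$ be a K3 or abelian surface. There is a fully faithful exact functor $\Db(S)\to\Db(X)$ if and only if $X$ is an iterated blow-up of a Fourier--Mukai partner of $S$.
\end{corollary}

\begin{proof}
The image of such a functor is admissible by \cite{BVdB}, so Corollary~\ref{cor:surfaces} applies. Conversely, pullback along a point blow-up is fully faithful.
\end{proof}

\begin{example} \label{ex:twist}
The object $L$ is unique up to shifts and line bundles from $Y$: any other choice is $L\otimes f^*W$ with $W$ invertible. It does not have to be a sheaf. Let $X$ arise from a K3 surface $Y$ by blowing up a point, and then a point of the exceptional curve. The strict transform $C$ of that curve has $C^2=-2$. Applying the spherical twist in $\OO_C$ to $f^*\Db(Y)$, we obtain a 2-Calabi--Yau subcategory. Here $L$ is the twist of $\OO_X$, i.e.\ the cone of a non-zero morphism $\OO_C[-2]\to\OO_X$. It has cohomology sheaves $\cH^0(L)=\OO_X$ and $\cH^1(L)=\OO_C$.
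\end{example}

To prove Theorem~\ref{thm:surfaces}, we have to show that $\TT$ is linear over the minimal model. This needs no assumption on the Serre functor.

\begin{proposition} \label{prop:support}
Let $f\colon X\to Y$ be a birational morphism of surfaces, with $\omega_Y$ nef. Then $f(Z(\TT))$ is finite for every large admissible subcategory $\TT\subset\Db(X)$.
\end{proposition}

For $X=Y$, this is contained in \cite{Pir25}. The idea of twisting by line bundles on infinitesimal neighbourhoods of the support comes from there, and the use of a canonical section comes from \cite{KO}.

We fix some notation for the proof. Choose a reduced curve $\Gamma\subset Y$, possibly reducible, which contains $f(Z(\TT))$. Let $\Gamma_r\subset Y$ and $X_r\subset X$ be the divisors $r\Gamma$ and $f^*(r\Gamma)$, seen as subschemes. Let $\cC$ be the category of coherent sheaves on $X$ which are modules over $\OO_{X_r}$ for some $r$. Then $\Db(\cC)$ is the full subcategory of $\Db(X)$ of objects supported on $f^{-1}(\Gamma)$; see \cite[\S 2]{Orl11}. In particular, it contains $\TT^\perp$.

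A \emph{formal line bundle} $M$ is a sequence of line bundles $M_r$ on $\Gamma_r$ with isomorphisms $M_{r+1}|_{\Gamma_r}\cong M_r$. Tensoring $\OO_{X_r}$-modules with the pullback of $M_r$ defines an exact autoequivalence of $\cC$, hence of $\Db(\cC)$. We denote it by $-\otimes M$. Every line bundle on some $\Gamma_r$ extends to a formal one, because the obstructions lie in $H^2$ of coherent sheaves on a curve.

\begin{lemma} \label{lem:formal-twist}
If a formal line bundle $M$ has degree zero on all irreducible components of $\Gamma$, then $\TT^\perp\otimes M\subset\TT^\perp$.
\end{lemma}

\begin{proof}
Let $F$ and $B$ be classical generators of $\TT$ and $\TT^\perp$, respectively. Represent $B$ by a bounded complex of coherent sheaves on some $X_r$. The line bundles on $\Gamma_r$ which have degree zero on all components are the points of the smooth, connected algebraic group $\Pic^0(\Gamma_r)$; see \cite[\S\S 8.2, 8.4, 9.2]{BLR}. Consider the subset
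\[ U\coloneqq\{N\in\Pic^0(\Gamma_r)\mid\Hom_X(F,(B\otimes f^*N)[i])=0\text{ for all } i\} , \]
where the tensor product is formed on $X_r$. It contains the trivial bundle, and it is open. Indeed, a universal line bundle exists over some flat cover of $\Pic^0(\Gamma_r)$ of finite type. The preimage of $U$ in this cover is open by semicontinuity, and the covering map is open.

If a formal line bundle $M'$ has $M'_r\in U$, then $B\otimes M'\in\TT^\perp$. Since $B$ is a generator, this implies $\TT^\perp\otimes M'\subset\TT^\perp$.

As $\Pic^0(\Gamma_r)$ is irreducible, we can write $M_r\cong N'\otimes N''$ with $N',N''\in U$. Extend $N'$ to a formal line bundle $M'$, and put $M''\coloneqq M\otimes M'^{-1}$. Then $M'$ and $M''$ both preserve $\TT^\perp$, and so does $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
On each irreducible component $\Gamma'$ of $\Gamma$, choose $\deg(\omega_Y|_{\Gamma'})\geq0$ distinct smooth points of $\Gamma$. Let $\Sigma$ be the set of all these points. For $y\in\Sigma$, choose an element of $\OO_{Y,y}$ which restricts to a local parameter of $\Gamma$. These local equations define compatible effective Cartier divisors on all $\Gamma_r$, with support $\Sigma$. So we get a formal line bundle $H$, together with a section $t$ vanishing only at $\Sigma$. By construction, $M\coloneqq H\otimes\omega_Y^{-1}$ has degree zero on all components.

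Let $j\in H^0(\omega_f)$ be the Jacobian. Multiplication by $j\cdot f^*t$ gives a natural transformation
\[ v_E\colon E\to E\otimes\omega_f\otimes H=E\otimes\omega_X\otimes M , \qquad E\in\Db(\cC) . \]
Let $x\in f^{-1}(\Gamma)$ be a point with $j(x)\neq0$ and $f(x)\notin\Sigma$. We will show $\OO_x\in\TT$. This proves the proposition, because $f$ maps the zero locus of $j$ to a finite set.

Consider the triangle
\[ F\longrightarrow\OO_x\longrightarrow B\xrightarrow{\;\delta\;}F[1] \]
with $F\in\TT$ and $B\in\TT^\perp$. All its terms lie in $\Db(\cC)$. By Serre duality and Lemma~\ref{lem:formal-twist} for $M^{-1}$,
\begin{align*}
 \Hom(B,F[1]\otimes\omega_X\otimes M) &\cong \Hom(B\otimes M^{-1},F\otimes\omega_X[1]) \\
                                      &\cong \Hom(F,B\otimes M^{-1}[1])^*=0 .
\end{align*}
Hence $v_{F[1]}\circ\delta=0$. Now localise at $x$. There $v$ is an isomorphism, so $\delta$ becomes zero, and the residue field is the direct sum of the localisations of $F$ and $B$. Thus $x\notin\supp(F)$ or $x\notin\supp(B)$.

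In the first case, $F\to\OO_x$ vanishes, so $\OO_x$ is a summand of $B$ and lies in $\TT^\perp$. This is impossible, since $\TT$ contains a linelike object, whose support is all of $X$. In the second case, $\OO_x\to B$ vanishes, so $\OO_x$ is a summand of $F$ and lies in $\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
By Lemmas~\ref{lem:linelike} and \ref{lem:section}, there is a section $s$ of $\omega_X^m$ without zeros outside of $Z(\TT)$. Contract $(-1)$-curves until none is left, and call the result $f\colon X\to Y$. Then $s$ descends to a non-zero section $s_Y$ of $\omega_Y^m$. An irreducible curve on which $\omega_Y$ has negative degree would be a component of the divisor of $s_Y$ with negative self-intersection, hence a $(-1)$-curve by adjunction. So $\omega_Y$ is nef.

By Proposition~\ref{prop:support}, the set $f(Z(\TT))$ is finite. Therefore $s_Y$ has only finitely many zeros, hence none, and $\omega_Y^m\cong\OO_Y$. Moreover, $\TT$ is linear over $Y$ by Lemma~\ref{lem:finite-linear}. Together with the assumption on $\Se_\TT^m$, this says that $\TT$ is crepant over $Y$. We conclude by Theorem~\ref{thm:crepant}.
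\end{proof}

\section{Calabi--Yau subcategories in higher dimension}
\label{sec:higher}

\subsection{Two positive cases}
Theorem~\ref{thm:crepant} identifies $\TT$ whenever linearity can be established. The first case below allows infinitely near and non-reduced centres and, unlike \cite{Lin}, makes no assumption on the objects contained in $\TT$.

\begin{theorem} \label{thm:higher}
Let $0\neq\TT\subset\Db(X)$ be admissible and $n$-Calabi--Yau, and let $f\colon X\to Y$ be a morphism satisfying one of the following:
\begin{enumerate}
\item $\omega_Y\cong\OO_Y$, and $f$ is an isomorphism over the complement of a finite set;
\item $\kk$ has characteristic zero, $f$ is the Albanese morphism to $Y=\Alb(X)$, and $\dim f(X)=n$.
\end{enumerate}
Then $f$ is birational, and $\TT\cong\Db(Y)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:CY-large}, the subcategory $\TT$ is large and indecomposable, and $Z(\TT)$ is contained in the divisor $D$ of a non-zero section $s$ of $\omega_X$. In both cases $\omega_Y$ is trivial. By Theorem~\ref{thm:crepant}, it is therefore enough to show that $f$ is birational and that $\TT$ is linear over $Y$.

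In case (1), the section $s$ descends to a non-zero section of $\omega_Y\cong\OO_Y$. So $f(D)$ is finite, and Lemma~\ref{lem:finite-linear} applies.

We turn to case (2). Choose a linelike object $G\in\TT$. Lemma~\ref{lem:cone} with $N=\OO_X$ shows that the cone of $s\colon G\to G\otimes\omega_X$ satisfies
\begin{equation} \label{eq:cone-s}
  G\otimes\omega_X|_D\in\TT^\perp .
\end{equation}

\Step{1} $\TT$ is linear over $Y$.

\noindent
This is a special case of a result of \cite{Pir23}; we recall the reason. Admissible subcategories are invariant under tensoring with line bundles in $\Pic^0(X)$ by \cite{KO}. Thus for $F\in\TT$ and $B\in\TT^\perp$, all twists of $\cHom_Y(F,B)$ by $\Pic^0(Y)$ have no cohomology. So the Fourier--Mukai transform of $\cHom_Y(F,B)$ vanishes. The transform is an equivalence \cite{Mukai}, and we obtain \eqref{eq:linear}.

\Step{2} $f$ is surjective.

\noindent
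Let $s'\in H^0(\omega_X)$. By \eqref{eq:cone-s}, the morphism $s'\colon G\to G\otimes\omega_X$ equals $s\circ\varphi$ for some $\varphi\in\End(G)$. At the generic point, $\varphi$ is the rational function $s'/s$. As $\End(G)$ is finite-dimensional, this function is algebraic over $\kk$, hence constant. So $h^0(\omega_X)=1$.

For general $x\in X$, the image of the differential of $f$ at $x$ is an $n$-dimensional subspace of the Lie algebra of $Y$. Its Pl\"ucker coordinates are the values at $x$ of pullbacks of invariant $n$-forms. All these pullbacks are multiples of $s$, so the subspace does not depend on $x$. An invariant 1-form annihilating it pulls back to zero on $X$. Since $H^0(\Omega^1_Y)\to H^0(\Omega^1_X)$ is injective for the Albanese morphism, we get $\dim Y=n$.

\Step{3} $f$ is birational.

\noindent
By Step~2, the Jacobian of $f$ is a non-zero multiple of $s$, so $f$ is \'etale outside of $D$. Combining \eqref{eq:linear} and \eqref{eq:cone-s} gives $f_*(G^\vee\otimes G\otimes\omega_X|_D)=0$. As $G$ has rank one, the trace splits $\OO_X$ off $G^\vee\otimes G$. Hence $f_*(\omega_X|_D)=0$.

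Being generically finite, $f$ is finite over an open subset $Y^\circ\subset Y$ whose complement has codimension at least two. Pushforward along a finite morphism kills no non-zero sheaf, so $D$ is disjoint from $f^{-1}(Y^\circ)$. Thus $f$ is finite and \'etale over $Y^\circ$. By purity of the branch locus, the normalisation $Y'$ of $Y$ in $\kk(X)$ is \'etale over $Y$, and hence an abelian variety. Now $f$ factors through $Y'$, and the universal property of the Albanese morphism forces $Y'=Y$.
\end{proof}

\subsection{Singular minimal models}
From dimension three on, minimal models can be singular, and then the conjecture breaks down. The subcategory in the next example is the crepant categorical resolution of a node constructed in \cite{Kuz08}.

\begin{example} \label{ex:quintic}
Let $\kk=\mathbb{C}$ and $n\geq3$. Let $V\subset\IP^4$ be a quintic whose only singularity is one ordinary double point, and let $\tilde V$ be the blow-up of this point. The exceptional divisor $Q\cong\IP^1\times\IP^1$ is a canonical divisor of $\tilde V$, with normal bundle $\OO(-1,-1)$. Put $X\coloneqq\tilde V\times A$, where $A$ is an abelian variety of dimension $n-3$, and write $\iota\colon Q\times A\to X$ for the inclusion.

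The sheaves $\OO_Q(-1,-1)$ and $\OO_Q(0,-1)$ form an exceptional pair on $\tilde V$, because the line bundles $\OO_Q(a,-1)$ have no cohomology. Their exterior products with $\Db(A)$ therefore generate an admissible subcategory $\cB\subset\Db(X)$. Let $\TT$ be its left orthogonal. Using the full exceptional collection $\OO(-1,-1),\OO(0,-1),\OO,\OO(1,0)$ on $Q$, we find
\[ \TT=\{F\in\Db(X)\mid\iota^*F\in\langle\OO_Q\boxtimes\Db(A),\,\OO_Q(1,0)\boxtimes\Db(A)\rangle\} . \]
In particular, $\OO_X\in\TT$. For $F\in\TT$, the cone of the natural morphism $F\to F\otimes\omega_X$ is $\iota_*(\iota^*F\otimes\OO(-1,-1))$, which lies in $\cB=\TT^\perp$. By \eqref{eq:serre}, the category $\TT$ is $n$-Calabi--Yau.

However, $X$ is not birational to any smooth projective $Y$ with $\omega_Y\cong\OO_Y$. Otherwise, the rational map $Y\dashrightarrow A$ would be a morphism, and its general fibre $V'$ would be a smooth threefold with trivial canonical bundle, birational to $V$. Both $V$ and $V'$ have terminal singularities and nef canonical class, so they are isomorphic in codimension one \cite[Thm.~3.52]{KM}. A quintic with a single node is factorial \cite{Cheltsov}. Hence both class groups are generated by the hyperplane class, which then is ample on both varieties. Taking $\mathrm{Proj}$ of its section ring gives $V\cong V'$, although $V$ is singular.
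\end{example}

The example leaves room for a birational form of the conjecture, which we can prove only in the cases covered by Corollary~\ref{cor:surfaces} and Theorem~\ref{thm:higher}.

\begin{question}
If $\Db(X)$ has a non-zero admissible $n$-Calabi--Yau subcategory, is $X$ birational to a variety with terminal singularities and trivial canonical class?
\end{question}

\end{document}
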